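\documentclass[10pt]{iopart}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\begin{document}

\title{Spectrum-independent constraints on the dark sector from electroweak precision observables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{indented}
\item[]
\end{indented}

\begin{abstract}
Electroweak precision limits on kinetic mixing are usually derived for one narrow dark photon, and they fail when several states cancel. We derive two positive sum rules that hold for any number of dark photons and any dark interactions, provided the spectrum is smooth near the $Z$ mass. With $r=m_{A'}^2/m_Z^2$, every narrow state must satisfy $\epsilon<0.076\,(1-r)$ below 82~GeV and $\epsilon<0.077\,(r-1)/\sqrt r$ above 100~GeV at 95\% CL, whatever else such a sector contains. Explicit models come within 7\% of these limits. For a single dark photon, the 2026 data give $\epsilon<0.060$ at 200~GeV, almost a factor of two stronger in $\epsilon^2$ than the fit of Loizos et al. We also extend their constraint on the coupling to dark fermions to a dark photon of large width, and show that no sector of this class can account for the CDF value of the $W$ mass.
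\end{abstract}

\section{Introduction}

Kinetic mixing between hypercharge and a new Abelian gauge boson is one of the few renormalisable ways to connect a dark sector to the Standard Model (SM)~\cite{Holdom86,Caputo}. Direct searches for this dark photon reach mixing parameters $\epsilon\sim10^{-3}$ over a wide range of masses~\cite{BaBar,LHCb,CMS}. Each search assumes particular decay modes, however, and can be weakened by changing them~\cite{Abdullahi,Harigaya}. The limit from electroweak precision observables (EWPO) does not rely on the decays, and is commonly quoted as the model-independent one.

The effect of kinetic mixing on EWPO was worked out in Refs.~\cite{Holdom91,Babu}, and global fits were made in Refs.~\cite{Hook,Curtin}. Loizos et al.~\cite{Loizos} updated the fit, studied the CDF measurement of the $W$ mass~\cite{CDF}, and constrained the coupling $g_\chi$ to a dark Dirac fermion through the tree-level decay $Z\to\chi\bar\chi$. Harigaya et al.~\cite{Harigaya} examined tensions among the inputs and also used the invisible width. Bertuzzo et al.~\cite{Bertuzzo} added mass mixing.

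All of these fits concern one dark photon, treated as narrow. This is a real restriction. States lighter and heavier than the $Z$ shift the $W$ mass and the asymmetries in opposite directions, so the published limits need not apply once a second state is present. Several mixed $U(1)$ factors have been studied before~\cite{Heeck}, but we know of no EWPO limit that survives arbitrary cancellations.

In this work we derive such a limit, and show that it is close to the best that these observables can give. We also update the limit on the minimal model with the 2026 electroweak fit~\cite{Gfitter}, and remove the narrow-width assumption from the constraint on $g_\chi$.

We use several established ideas. Running effective couplings go back to Ref.~\cite{Kennedy}, and derivatives of self-energies at the $Z$ pole were introduced as parameters in Ref.~\cite{Maksymyk}. For heavy new physics, the hypercharge self-energy reduces to one oblique parameter~\cite{Barbieri}, whose sign is fixed by the spectral representation~\cite{Cacciapaglia,Englert}. Our sum rules extend that positivity to spectra lying on both sides of the $Z$. The effect of new particles on Bhabha luminosity measurements has been studied for low-energy and future colliders~\cite{Darme,Chiesa}, and we include it here for LEP.

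Section~\ref{sec:formalism} sets up the formalism and derives the sum rules. Section~\ref{sec:EWPO} gives the observables and their likelihood. The limits are presented in Sec.~\ref{sec:constraints}, and Sec.~\ref{sec:conclusion} concludes.

\section{Dark sector formalism}
\label{sec:formalism}

We consider
\begin{equation}
\label{eq:L}
{\cal L}={\cal L}_{\rm SM}+{\cal L}_D+\frac{1}{2c_0}\sum_i\epsilon_iF'_{i\,\mu\nu}B^{\mu\nu},
\qquad c_0^2=1-s_0^2=\frac{g^2}{g^2+g'^2}.
\end{equation}
Here ${\cal L}_D$ is any unitary, Lorentz-invariant theory of SM-neutral fields that contains the Abelian vectors $A'_i$. We assume that there is no other portal.

In the theory ${\cal L}_D$ alone, the transverse propagator of $\sum_i\epsilon_iA'_i$ has a K\"all\'en--Lehmann representation. We write $q^2$ times this propagator as
\begin{equation}
\label{eq:KL}
\Delta(q^2)=\int d\sigma(r)\,\frac{q^2}{q^2-r\,m_Z^2+i0},\qquad d\sigma\ge0 .
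\end{equation}
A narrow dark photon contributes a point mass $\epsilon^2$ to $d\sigma$ at $r=m_{A'}^2/m_Z^2$. Broad resonances and multiparticle states contribute a continuum. We assume that the integral converges and that there is no appreciable weight below the MeV scale, so that the atomic determination of $\alpha$ is unaffected.

We keep the new contributions at tree level in the SM fields. Only the two-point function (\ref{eq:KL}) then enters fermion scattering. The omitted diagrams are smaller by an SM loop factor, or by $\epsilon^2$ times a dark loop factor. No expansion is made in the dark couplings. For free dark photons, the tree-level relations below are exact in $\epsilon$.

\subsection{Couplings to SM fermions}

The mixing vertex in Eq.~(\ref{eq:L}) is proportional to $q^2/c_0$. Integrating out the dark sector therefore changes the transverse inverse propagator of $B_\mu$ from $q^2$ to $q^2[1-\Delta(q^2)/c_0^2]$, and changes nothing else. At each $q^2$, this is the SM with $1/g'^2$ replaced by $[1-\Delta/c_0^2]/g'^2$.

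Using $1/e^2=1/g^2+1/g'^2$ and $e=g'c_0$, we obtain the running quantities
\begin{equation}
\label{eq:star}
e_*^2(q^2)=\frac{e^2}{1-\Delta(q^2)},\qquad
s_*^2(q^2)=\frac{e_*^2(q^2)}{g^2}=\frac{s_0^2}{1-\Delta(q^2)} .
\end{equation}
The neutral-current amplitude between light fermions with charges $(Q,T_3)$ and $(Q',T_3')$ takes its SM form,
\begin{equation}
\label{eq:amp}
{\cal A}=\frac{e_*^2\,QQ'}{q^2}
+\frac{g^2\,(T_3-s_*^2Q)(T_3'-s_*^2Q')}{q^2(1-s_*^2)-m_W^2}.
\end{equation}
Charged currents are unchanged, so $g^2=4\sqrt2\,G_Fm_W^2$.

As a check, take $\Delta=\epsilon^2q^2/(q^2-m_{A'}^2)$ and put $m_{\bar Z}=m_W/c_0$. The massive poles of Eq.~(\ref{eq:amp}) then solve
\begin{equation}
q^4\left(1-\epsilon^2/c_0^2\right)-q^2\left[m_{A'}^2+(1-\epsilon^2)m_{\bar Z}^2\right]+m_{\bar Z}^2m_{A'}^2=0 .
\end{equation}
The roots are the exact mass eigenvalues given in Ref.~\cite{Loizos}. Our masses $m_{A'}$ are those of ${\cal L}_D$, and differ from the physical ones at relative order $\epsilon^2$.

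\subsection{Couplings to dark fermions}

Suppose there is a single dark photon, with dark self-energy $\Sigma(q^2)$, so that $\Delta=\epsilon^2q^2/[q^2-m_{A'}^2-\Sigma]$. We define the renormalised parameters at the $Z$ scale by ${\rm Re}\,\Sigma(m_Z^2)=0$. Then, to all orders in the dark couplings,
\begin{equation}
\label{eq:single}
\Delta(m_Z^2)=\frac{\epsilon^2}{1-r+i\gamma},\qquad
\gamma=-\frac{{\rm Im}\,\Sigma(m_Z^2)}{m_Z^2}\ge0 .
\end{equation}
For a Dirac fermion with interaction $g_\chi\bar\chi\gamma^\mu\chi A'_\mu$, the leading term is
\begin{equation}
\label{eq:gamma}
\gamma=\frac{\alpha_D}{3}K,\qquad
K=\beta\left(1+\frac{2m_\chi^2}{m_Z^2}\right),\qquad
\beta=\sqrt{1-\frac{4m_\chi^2}{m_Z^2}},
\end{equation}
where $\alpha_D=g_\chi^2/4\pi$. A complex scalar has $K=\beta^3/4$. Different species add, and closed channels do not contribute.

\subsection{Sum rules}
\label{sec:sumrules}

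The $Z$ pole probes three real numbers,
\begin{equation}
\label{eq:XYI}
X={\rm Re}\,\Delta(m_Z^2),\qquad
Y=-m_Z^2\,{\rm Re}\,\Delta'(m_Z^2),\qquad
I=-{\rm Im}\,\Delta(m_Z^2).
\end{equation}
We single out the window $|r-1|<\delta$ with $\delta=0.2$, which corresponds to masses between 82 and 100~GeV.

First suppose that $d\sigma$ vanishes in the window. We call such a sector \emph{gapped}. Then $I=0$, and Eq.~(\ref{eq:KL}) gives
\begin{equation}
\label{eq:moments}
X=\int\frac{d\sigma}{1-r},\qquad
Y=\int\frac{r\,d\sigma}{(1-r)^2},\qquad
X+Y=\int\frac{d\sigma}{(1-r)^2}.
\end{equation}
The kernel of $X$ changes sign at the $Z$ mass. Those of $Y$ and $X+Y$ do not, so no cancellation is possible in them.

Now allow a continuum $d\sigma=\varrho(r)\,dr$ in the window. We call the sector \emph{regular} if $\varrho$ is twice continuously differentiable there and
\begin{equation}
\label{eq:regular}
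h''(r)\ge-\frac{2\varrho(1)}{\delta^2}
\qquad\text{for both }h=\varrho\text{ and }h=r\varrho .
\end{equation}
This includes gapped sectors, slowly varying continua, and the tails of narrow resonances outside the window, for which $h$ is convex. Nothing is assumed about the spectrum outside the window.

For a regular sector $I=\pi\varrho(1)$, and the last two integrals in Eq.~(\ref{eq:moments}) become Hadamard finite parts. The window contributes
\begin{equation}
{\rm Pf}\!\int_{1-\delta}^{1+\delta}\frac{h(r)\,dr}{(1-r)^2}
=\int_0^\delta\frac{h(1+u)+h(1-u)-2h(1)}{u^2}\,du-\frac{2h(1)}{\delta},
\end{equation}
with $h=\varrho$ for $X+Y$ and $h=r\varrho$ for $Y$. In both cases $h(1)=\varrho(1)$. By Taylor's theorem and Eq.~(\ref{eq:regular}), the integrand on the right is at least $-2\varrho(1)/\delta^2$. The whole expression is therefore at least $-4\varrho(1)/\delta$. Denoting the region outside the window by ``out'', we find
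\begin{equation}
\label{eq:sumrules}
\int_{\rm out}\frac{d\sigma}{(1-r)^2}\le X+Y+\frac{4I}{\pi\delta},\qquad
\int_{\rm out}\frac{r\,d\sigma}{(1-r)^2}\le Y+\frac{4I}{\pi\delta}.
\end{equation}
A continuum under the $Z$ can thus cancel the positive terms only by an amount proportional to $I$. We shall see that $I$ is itself measured.

For gapped sectors these inequalities have a converse. Any pair with $Y>0$, $X+Y>0$ and $X\neq0$ is produced by one dark photon with
\begin{equation}
\label{eq:equiv}
r=\frac{Y}{X+Y},\qquad \epsilon^2=\frac{X^2}{X+Y},
\end{equation}
as substitution in Eq.~(\ref{eq:moments}) shows. Now take a state that satisfies Eq.~(\ref{eq:sumrules}) strictly for a given $(X,Y)$, and subtract its contribution. Applying Eq.~(\ref{eq:equiv}) to the remainder gives a second dark photon that completes the model. This works whenever the second state lies outside the window and $\epsilon_1^2+\epsilon_2^2<c_0^2$, as positive kinetic terms require. Apart from these conditions, $X$ and $Y$ impose no restriction on a state beyond Eq.~(\ref{eq:sumrules}).

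\section{Electroweak observables}
\label{sec:EWPO}

\subsection{Effective couplings}

Consider first $I=0$. The numerator of Eq.~(\ref{eq:amp}) shows that the $Z$ couples to all fermions with the same mixing angle, $s_{\rm eff}^2=s_*^2(m_Z^2)$. The pole condition is
\begin{equation}
\label{eq:exact1}
m_W^2=m_Z^2\,(1-s_{\rm eff}^2).
\end{equation}
Combining it with Eq.~(\ref{eq:star}) and $g^2=4\sqrt2\,G_Fm_W^2$ gives
\begin{equation}
\label{eq:exact2}
s_{\rm eff}^2(1-s_{\rm eff}^2)=\frac{\pi\alpha}{\sqrt2\,G_Fm_Z^2\,(1-X)} .
\end{equation}
At the pole, the derivative of the denominator in Eq.~(\ref{eq:amp}) is $1-s_{\rm eff}^2+s_{\rm eff}^2Y/(1-X)$. Writing the residue as $4\sqrt2\,G_Fm_Z^2\,\rho$, we obtain
\begin{equation}
\label{eq:exact3}
\rho^{-1}=1+\frac{s_{\rm eff}^2}{1-s_{\rm eff}^2}\,\frac{Y}{1-X}.
\end{equation}
Hence $X$ acts exactly as the replacement $\alpha\to\alpha/(1-X)$, while $Y$ rescales all SM partial widths of the $Z$ by a common factor.

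We now linearise, using $s_W^2=0.2315$ and $\tau\equiv s_W^2/c_W^2=0.301$:
\begin{equation}
\label{eq:linear}
\delta s_{\rm eff}^2=\frac{s_W^2c_W^2}{c_W^2-s_W^2}\,X=0.331\,X,\qquad
\delta\rho=-\tau Y .
\end{equation}
For one narrow dark photon, these agree with the oblique parameters of Ref.~\cite{Harigaya}.

The first relation differs from the treatment in Ref.~\cite{Loizos}. At their point $(m_{A'},\epsilon)=(200~{\rm GeV},0.1001)$, Eq.~(\ref{eq:linear}) shifts the leptonic asymmetry $A_\ell$ by $0.0069$, whereas their tables show $0.0047$. Their value is reproduced if $s_0^2$ is held fixed, which gives $\delta s_{\rm eff}^2=s_W^2X$. At fixed $\alpha$, $G_F$ and $m_Z$, however, $s_0^2$ also shifts at order $\epsilon^2$.

\subsection{$Z$ boson observables}

When $I\neq0$, the denominator of Eq.~(\ref{eq:amp}) acquires the imaginary part $m_Z^2s_W^2I$ at first order. Dividing by its slope $c_W^2$ gives the width into dark states,
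\begin{equation}
\label{eq:GD}
\Gamma_D=\tau\,m_ZI,\qquad G\equiv\Gamma_D/\Gamma_Z=11.0\,I .
\end{equation}
As in Ref.~\cite{Loizos}, we take these states to be invisible. The imaginary part of $s_*^2$ in the numerator is below $3\times10^{-5}$ and contributes only through small interference terms, so we drop it.

Light states also affect the LEP luminosity. This was measured with small-angle Bhabha scattering, whose rate is proportional to $e_*^4(t)$. The luminosity is then overestimated by the fraction $L=2\langle\Delta(t)\rangle$, where the average is over the acceptance. The luminometers covered angles above about 25~mrad~\cite{Voutsinas}, so $|t|\ge t_0=1.3~{\rm GeV}^2$. Since $\Delta(t)$ increases with $|t|$,
\begin{equation}
\label{eq:lumi}
L\ge2\int d\sigma\,\frac{t_0}{t_0+r\,m_Z^2}\ge0 .
\end{equation}

The SM partial widths scale as $\Gamma_f\propto\rho\,[1+(1-4|Q_f|s_{\rm eff}^2)^2]$. This gives $\partial\ln\Gamma/\partial s_{\rm eff}^2=-0.589$, $-1.429$ and $-1.057$ for the leptonic, hadronic and total widths. With $\sigma^0_{\rm had}=12\pi\Gamma_e\Gamma_{\rm had}/(m_Z^2\Gamma_Z^2)$ and $R_\ell^0=\Gamma_{\rm had}/\Gamma_\ell$, the measured quantities shift by
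\begin{align}
\delta\ln\Gamma_Z&=-0.350\,X-0.301\,Y+G,\nonumber\\
\delta\ln\sigma^0_{\rm had}&=0.032\,X-2G-L,\label{eq:shifts}\\
\delta\ln R^0_\ell&=-0.278\,X .\nonumber
\end{align}
The asymmetries, $R_b^0$ and $R_c^0$ depend only on $X$.

Like other EWPO analyses, we use the published pole parameters. This presumes that $\Delta$ is nearly linear over the LEP scan, where $u=q^2/m_Z^2-1$ satisfies $|u|\lesssim0.04$. For a gapped sector the error is easily bounded, because
\begin{equation}
\frac{1+u}{1+u-r}=\frac{1}{1-r}-\frac{r\,u}{(1-r)^2}+\frac{r}{(1-r)^2}\,\frac{u^2}{1-r+u}.
\end{equation}
The nonlinear part of $\Delta$ is at most $Yu^2/(\delta-|u|)\le0.01\,Y$. For the largest $Y$ allowed below, it displaces the resonance by less than 1~MeV. Its odd part changes the apparent $Y$ by at most about 4\%, and this only for states at the edge of the window. For a continuum we assume that there is no threshold or other narrow structure in the scan range.

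\subsection{$W$ boson observables}

Equations~(\ref{eq:exact1}) and (\ref{eq:linear}) give
\begin{equation}
\label{eq:mW}
\delta m_W=-\frac{m_W}{2c_W^2}\,\delta s_{\rm eff}^2
=-(52.3~{\rm GeV})\,\delta s_{\rm eff}^2=-(17.3~{\rm GeV})\,X .
\end{equation}
The width follows from $\Gamma_W\propto G_Fm_W^3$.

Beyond tree level, we apply the factor $1/(1-X)$ to $\alpha(m_Z)$, which normalises $\epsilon$ at the $Z$ scale. It is then equivalent to a shift of the hadronic vacuum polarisation,
\begin{equation}
\label{eq:dalpha}
\delta\Delta\alpha^{(5)}_{\rm had}=(1-\Delta\alpha)\,X=0.941\,X .
\end{equation}
Inserting this in the two-loop formula for $m_W$~\cite{Awramik} gives the coefficient $-17.2$~GeV, in agreement with Eq.~(\ref{eq:mW}).

\subsection{Fit to the data}
\label{sec:fit}

The inputs are listed in Tab.~\ref{tab:inputs}. The likelihood can be built from them in closed form, and all numbers below follow by arithmetic. We write ${\cal Q}=\chi^2-\chi^2_{\rm SM}$, with the SM parameters profiled. In numerical expressions for ${\cal Q}$, the quantities $X$, $Y$, $G$ and $L$ are in units of $10^{-4}$.

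\begin{table}[t]
\renewcommand\arraystretch{1.25}
\begin{center}
\begin{tabular}{ccc}\hline\hline
Quantity & Measurement & Indirect SM determination\\ \hline
$\Delta\alpha^{(5)}_{\rm had}\times10^5$ & $2758\pm10$ & $2739\pm33$\\
$m_W$ (GeV) & $80.3625\pm0.0077$ & $80.3558\pm0.0061$\\
$s^2_{\rm eff}$ (LEP, SLD) & $0.23150\pm0.00016$ & $0.231494\pm0.000056$\\
$s^2_{\rm eff}$ (Tevatron, LHC) & $0.23149\pm0.00021$ & $0.231494\pm0.000056$\\
$\Gamma_Z$ (GeV) & $2.4955\pm0.0023$ & $2.4945\pm0.0006$\\
$\sigma^0_{\rm had}$ (nb) & $41.4802\pm0.0325$ & $41.491\pm0.008$\\
$R^0_\ell$ & $20.7666\pm0.0247$ & $20.748\pm0.008$\\ \hline\hline
\end{tabular}
\caption{Inputs from Ref.~\cite{Gfitter}, with the line-shape measurements from Ref.~\cite{Janot}. The experimental correlations are $-0.3248$ for $(\Gamma_Z,\sigma^0_{\rm had})$, $0.0037$ for $(\Gamma_Z,R^0_\ell)$ and $0.1960$ for $(\sigma^0_{\rm had},R^0_\ell)$. The values of $m_W$ and $s^2_{\rm eff}$ enter the likelihood through the indirect value of $\Delta\alpha^{(5)}_{\rm had}$.}
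\label{tab:inputs}
\end{center}
\end{table}

For $Y=G=L=0$, Eq.~(\ref{eq:dalpha}) shows that the required fit has already been done. It is the indirect determination of $\Delta\alpha^{(5)}_{\rm had}$ in Ref.~\cite{Gfitter}, which includes all EWPO, their correlations and the theory uncertainties. Subtracting the direct value and dividing by $0.941$ gives $X=-2.02\pm3.66$.

The remaining parameters affect only $\Gamma_Z$ and $\sigma^0_{\rm had}$. The relative residuals of $(\Gamma_Z,\sigma^0_{\rm had},R_\ell^0)$ and their covariance are
\begin{equation}
d=\begin{pmatrix}4.01\\-2.60\\8.96\end{pmatrix},\qquad
V=\begin{pmatrix}90.8&-25.3&5.0\\-25.3&65.1&15.3\\5.0&15.3&156.6\end{pmatrix}.
\end{equation}
The matrix $V$ is the sum of the experimental and SM covariances. The part of the SM errors due to $\alpha_s$, namely $(1.7,-1.1,2.7)$, is taken to be fully correlated. We neglect correlations between the SM errors of these three observables and those of the others. The SM errors make up less than 10\% of each variance in $V$.

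We now condition on $R_\ell^0$ by subtracting $V_{i3}/V_{33}$ times the third component from the first two. The residuals, their coefficients of $X$ and their covariance become
\begin{equation}
d'=\begin{pmatrix}3.72\\-3.48\end{pmatrix},\qquad
c=\begin{pmatrix}-0.341\\0.059\end{pmatrix},\qquad
V'=\begin{pmatrix}90.6&-25.8\\-25.8&63.6\end{pmatrix}.
\end{equation}
With $p=(G-0.301Y,\,-2G-L)^T$, the result is
\begin{equation}
\label{eq:Q}
{\cal Q}=0.0745X^2+0.301X+p^TV'^{-1}p-2\,p^TV'^{-1}(d'-cX).
\end{equation}
This depends only on $X$ and the two combinations
\begin{equation}
\tilde Y=Y+\frac{L}{2\tau},\qquad \tilde G=G+\frac L2 .
\end{equation}
Completing the square gives ${\cal Q}_{\rm min}=-0.52$ at
\begin{equation}
\label{eq:fit}
X=-1.89\pm3.70,\qquad \tilde Y=-4.6\pm30.1,\qquad \tilde G=1.69\pm3.99 .
\end{equation}
The correlations are $-0.127$ for $(X,\tilde Y)$, $0.027$ for $(X,\tilde G)$ and $0.080$ for $(\tilde Y,\tilde G)$.

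\section{Constraints on the dark parameters}
\label{sec:constraints}

We exclude a point if ${\cal Q}>3.84$, which is the criterion used for $\epsilon$ in Ref.~\cite{Loizos}. The allowed region is an ellipsoid of radius $\sqrt{3.84+0.52}=2.09$ standard deviations. On it, any linear combination of the quantities in Eq.~(\ref{eq:fit}) is at most its central value plus $2.09$ times its error. Each such bound has at least 97.5\% coverage, so any two hold together at 95\% CL. In particular, using $G\le\tilde G$,
\begin{equation}
\label{eq:XIbounds}
-9.6\times10^{-4}<X<5.8\times10^{-4},\qquad I<I_{\max}=9.1\times10^{-5}.
\end{equation}
The second bound corresponds to $\Gamma_D<2.5$~MeV.

\subsection{Constraints on the dark photon}

For $G=L=0$, Eq.~(\ref{eq:Q}) becomes
\begin{equation}
\label{eq:Qmin}
{\cal Q}=0.0745X^2+0.301X+0.00238XY+0.00113Y^2+0.0173Y .
\end{equation}
One narrow dark photon has $X=\epsilon^2/(1-r)$ and $Y=rX/(1-r)$, so its limit is the root of a quadratic equation in $\epsilon^2$. The results are in the first row of Tab.~\ref{tab:limits}. For the two lightest masses, allowing any $L\ge0$ weakens the limit on $\epsilon$ by less than 1\%.

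At 200~GeV, Ref.~\cite{Loizos} reports a minimum at $\epsilon=0.0489$, lying $1.54$ below the SM value of $\chi^2$. Since $\chi^2$ is quadratic in $\epsilon^2$ to good accuracy, their limit is
\begin{equation}
\epsilon<0.0489\left[1+\sqrt{1+3.8/1.54}\right]^{1/2}=0.083 .
\end{equation}
We find $\epsilon<0.060$, which is stronger by a factor of $1.9$ in $\epsilon^2$. The gain comes from the new $W$ mass average, the hadron-collider values of $s^2_{\rm eff}$, and the larger sensitivity of the asymmetries in Eq.~(\ref{eq:linear}). The fits of Refs.~\cite{Harigaya,Bertuzzo} also predate this average, but we have not compared with their curves point by point. Well below the $Z$ mass, our limit is close to the familiar values of $0.02$--$0.03$.

\begin{table}[t]
\renewcommand\arraystretch{1.25}
\begin{center}
\small
\begin{tabular}{lcccccccc}\hline\hline
$m_{A'}$ (GeV) & 3 & 10 & 50 & 70 & 80 & 110 & 150 & 200\\ \hline
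One $A'$, $g_\chi=0$ & 0.023 & 0.023 & 0.019 & 0.015 & 0.010 & 0.020 & 0.040 & 0.060\\
One $A'$, $\gamma\le1/3$ & 0.025 & 0.025 & 0.021 & 0.016 & 0.013 & 0.022 & 0.041 & 0.061\\
Any regular sector & 0.064 & 0.073 & 0.053 & 0.031 & 0.017 & 0.029 & 0.080 & 0.134\\ \hline\hline
\end{tabular}
\caption{Upper limits on $\epsilon$ at 95\% CL. The first two rows follow from Eqs.~(\ref{eq:Qmin}) and (\ref{eq:anyg}). The last follows from Eqs.~(\ref{eq:main1}) and (\ref{eq:main2}), and applies to a narrow state within an otherwise arbitrary regular sector.}
\label{tab:limits}
\end{center}
\end{table}

\subsection{Constraints on a general dark sector}

We add $L/2\tau$ to both sides of the sum rules (\ref{eq:sumrules}) and use Eq.~(\ref{eq:lumi}) on the left. On the right, Eq.~(\ref{eq:GD}) gives $4I/\pi\delta\le0.578\,\tilde G$. From Eq.~(\ref{eq:fit}),
\begin{align}
X+\tilde Y+0.578\,\tilde G&=(-5.5\pm30.1)\times10^{-4},\\
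\tilde Y+0.578\,\tilde G&=(-3.7\pm30.4)\times10^{-4}.
\end{align}
Every regular dark sector therefore obeys, at 95\% CL,
\begin{align}
\int_{\rm out}d\sigma\left[\frac{1}{(1-r)^2}+\frac{3.32\,t_0}{t_0+r\,m_Z^2}\right]&<5.73\times10^{-3},\label{eq:main1}\\
\int_{\rm out}d\sigma\,\frac{r}{(1-r)^2}&<5.97\times10^{-3}.\label{eq:main2}
\end{align}
In the second line we have dropped the positive luminosity term.

These are our main results. They hold for all masses simultaneously, and they bound towers of states and continua as well as single particles. Since the integrands are positive, we may keep one narrow state and discard the rest. This gives
\begin{equation}
\label{eq:main}
\epsilon<
\begin{cases}
0.076\,(1-r), & m_{A'}<82~{\rm GeV},\\[2pt]
0.077\,(r-1)/\sqrt r, & m_{A'}>100~{\rm GeV}.
\end{cases}
\end{equation}
Below about 10~GeV the luminosity term strengthens the limit further, as the last row of Tab.~\ref{tab:limits} shows.

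Cancellations cannot amplify the omitted SM loop corrections either. These corrections are a few per cent of the separate contributions of each state to $X$ and $Y$. The sum of the absolute values of those contributions is bounded by Eqs.~(\ref{eq:main1}) and (\ref{eq:main2}), because $1/|1-r|\le(1+r)/(1-r)^2$.

Two models, each with two free dark photons, show that little room for improvement remains. The first has
\begin{equation}
(m_{A'},\epsilon)=(50~{\rm GeV},\,0.050)\quad\text{and}\quad(500~{\rm GeV},\,0.33).
\end{equation}
It gives $X=-1.7$ and $Y=54.1$, so ${\cal Q}=3.7$ and the model is allowed. Its light state exceeds the usual limit of $0.019$ by a factor of $2.6$, and lies within 6\% of our limit of $0.053$. The second model has
\begin{equation}
(m_{A'},\epsilon)=(200~{\rm GeV},\,0.125)\quad\text{and}\quad(20~{\rm GeV},\,0.061).
\end{equation}
It gives $X=-1.9$ and $Y=53.7$. Including $L\simeq0.6$, for a typical $|t|$ of $3~{\rm GeV}^2$, we again find ${\cal Q}=3.7$. Its heavy state lies within 7\% of our limit of $0.134$. Other searches may exclude these particular models, but the EWPO used here do not.

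The same framework settles whether a more elaborate sector could explain the CDF result. The relation between $\delta m_W$ and $\delta s^2_{\rm eff}$ in Eq.~(\ref{eq:mW}) contains no dark parameter. The two measurements in Tab.~\ref{tab:inputs} average to $s^2_{\rm eff}=0.23150\pm0.00013$, which implies
\begin{equation}
m_W=80.356\pm0.010~{\rm GeV}
\end{equation}
for every sector of this class. We have added the SM errors in quadrature, which is conservative because their common parts tend to cancel. The published CDF value, $80.4335\pm0.0094$~GeV~\cite{CDF}, is $5.8\sigma$ higher. The adjusted value $80.432\pm0.016$~GeV quoted in Ref.~\cite{Gfitter} is $4.1\sigma$ higher. Adding dark photons or dark interactions cannot reduce this discrepancy.

\subsection{Constraints on dark fermions}

We return to one dark photon, now with arbitrary dark interactions. Equation~(\ref{eq:single}) reads $\epsilon^2=(X-iI)(1-r+i\gamma)$. Its real part is the identity
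\begin{equation}
\epsilon^2=(1-r)\,X+\gamma\,I .
\end{equation}
The bounds in Eq.~(\ref{eq:XIbounds}) were obtained with $Y$ and $L$ free, so they apply for any self-energy that is smooth over the scan. Hence
\begin{equation}
\label{eq:anyg}
\epsilon^2<9.1\times10^{-5}\,\gamma+
\begin{cases}
5.8\times10^{-4}\,(1-r), & r\le1,\\[2pt]
9.6\times10^{-4}\,(r-1), & r\ge1.
\end{cases}
\end{equation}
The second row of Tab.~\ref{tab:limits} uses $\gamma\le1/3$, corresponding at leading order to one Dirac fermion with $\alpha_D\le1$. The limit on a single dark photon is evidently stable against dark interactions. If all dark channels are closed at the $Z$ mass, then $\gamma=0$ and Eq.~(\ref{eq:anyg}) is independent of $g_\chi$.

For $\gamma\gtrsim0.2$, the function $\Delta$ is smooth over the scan even when $m_{A'}=m_Z$. Equation~(\ref{eq:anyg}) then covers the degenerate region, which is inaccessible in the parameterisation of Ref.~\cite{Loizos}. For example, $\gamma=1/3$ and $r=1$ give $\epsilon<0.0055$.

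The coupling itself is constrained by the imaginary part of Eq.~(\ref{eq:single}),
\begin{equation}
\label{eq:Ibound}
\frac{\epsilon^2\,\gamma}{(1-r)^2+\gamma^2}<I_{\max}.
\end{equation}
For $\gamma\ll|1-r|$, Eq.~(\ref{eq:GD}) reduces to the tree-level width used in Ref.~\cite{Loizos}, and we obtain
\begin{equation}
\label{eq:gchi}
\epsilon\,g_\chi\sqrt K<0.059\,|1-r| .
\end{equation}
This rests on essentially the same line-shape data as their limit, and we claim no numerical gain in this regime.

At larger coupling the result changes qualitatively. The left side of Eq.~(\ref{eq:Ibound}) has a maximum at $\gamma=|1-r|$. The invisible width therefore excludes only the interval $\gamma_-<\gamma<\gamma_+$, where
\begin{equation}
\gamma_\pm=\frac{\epsilon^2\pm\sqrt{\epsilon^4-4I_{\max}^2(1-r)^2}}{2I_{\max}} .
\end{equation}
For $\epsilon<0.0135\sqrt{|1-r|}$ it excludes no coupling at all, although Eq.~(\ref{eq:gchi}) would still give a finite limit. This matters at moderate couplings when the dark photon is close to the $Z$. At 80~GeV the interval closes at $\epsilon=0.0065$ and $\gamma=0.23$, which corresponds to $\alpha_D\simeq0.7$ for a light Dirac fermion.

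\section{Conclusions}
\label{sec:conclusion}

A dark sector coupled by kinetic mixing affects the EWPO through one spectral function. Two combinations of observables have positive kernels, and they give the limits (\ref{eq:main1}) and (\ref{eq:main2}) for any number of states and any dark dynamics with a regular spectrum. Cancellations can weaken the usual limit on $\epsilon$ by a factor of up to about three, but no further, and two dark photons are enough to come close to this. No such sector accommodates the CDF $W$ mass.

For a single dark photon, current data give $\epsilon<0.023$ at 10~GeV and $\epsilon<0.060$ at 200~GeV. These limits change little when dark interactions are included. The constraint on the dark coupling from the invisible width is an excluded interval, which disappears at small mixing.

Our numbers use a Gaussian likelihood built from published fit results, and omit SM loop corrections to the new contributions. We expect them to be accurate to a few per cent. They do not cover additional portals, or narrow resonances and thresholds close to the $Z$ mass. The latter would require a fit to the cross sections at the individual LEP energies.

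The general limit is set mainly by the leptonic width of the $Z$, whereas the limit on a single dark photon is set by $m_W$ and $s^2_{\rm eff}$. A better measurement of that width at a future $Z$ factory would improve the constraint on all regular dark sectors at once.

\end{document}
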